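\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\La}{\Lambda}\newcommand{\e}{\varepsilon}\newcommand{\g}{\gamma}
\newcommand{\lr}{\leftrightarrow}\newcommand{\nlr}{\nleftrightarrow}
\DeclareMathOperator{\cut}{cut}
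\DeclareMathOperator{\dist}{dist}

\title[Supercritical percolation without positive association]{Supercritical percolation without positive association: finitely dependent media and random Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Grimmett--Marstrand theorem for stationary percolation models with finite range of dependence, assuming neither the FKG inequality nor any symmetry other than translations. We apply it to site--bond percolation on the Delaunay triangulation of a stationary simple point process on $\bbR^d$, $d\geq2$, with finite range of dependence and finite exponential moments. In the whole interior of the percolative region of parameters we obtain percolation in slabs, disconnection probabilities of surface order and an exponential tail for the radius of finite clusters. As a consequence, the effective homogenized matrix of the corresponding diluted conductance model is positive definite there. The square-root trick is replaced by the subadditivity of minimal cutsets.
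\end{abstract}

\maketitle

\section{Introduction}

The Delaunay triangulation of a point process is a basic model of an amorphous medium. Faggionato and Tagliaferri \cite{FT} have established the moment bounds needed to apply to it the homogenization theory of random walks, resistor networks and exclusion processes \cite{F_sep,F_hom,F_res}. For point processes with finite range of dependence they have also shown that bond percolation has only finite clusters when the parameter is small, extending the Poisson results of \cite{BB,BBQ}. When the medium is diluted by removing sites and bonds, the homogenized equation is non-trivial only if the effective matrix does not vanish. Deciding this requires control of the infinite cluster all the way down to the percolation threshold.

On $\bbZ^d$ this control is the theorem of Grimmett and Marstrand \cite{GM}, also known as supercritical sharpness. It has been extended to Bernoulli percolation on transitive graphs \cite{CMT,DERST}, to Gaussian fields \cite{DGRS,Se} and, by Dembin and Severo \cite{DS}, to site percolation on the Poisson--Delaunay triangulation. These proofs use the FKG inequality. Once one averages over a general random medium, no such inequality is available. Moreover, a general medium has no reflection symmetry, and it need not be a local function of independent variables.

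The purpose of this paper is to show that finite range of dependence is enough. Theorem~\ref{teo_gen} gives supercritical sharpness for finitely dependent random subsets of $\bbR^d$. From it we derive Theorem~\ref{teo_DT} on Delaunay triangulations, whose range of dependence is unbounded, and Corollary~\ref{cor_D} on the effective matrix.

The main step is the following. Suppose that a box is very likely to be connected to the union of two sets. The FKG inequality would imply that it is very likely to be connected to a given one of them. We use instead that the size of a minimal cutset is subadditive in the target, configuration by configuration. A differential inequality in the spirit of \cite{DT} then turns a large \emph{mean} cutset into a large connection probability. As in \cite{DERST}, from which we take the idea, we look for boxes lying between two sets and well connected to both. We insert these boxes in an exploration in which the number of unmerged clusters has negative drift. The remaining steps adapt known schemes: the sprinkling argument of Benjamini and Tassion \cite{BT}, and the comparison of pivotal probabilities of \cite{AG,DGRS,DS}.

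\smallskip
\noindent{\bf Outline of the paper.} Section~\ref{sec_model} describes the model. The main results are stated in Section~\ref{sec_results}, applied to homogenization in Section~\ref{sec_D} and illustrated in Section~\ref{sec_ex}. Theorem~\ref{teo_gen} is proved in Sections~\ref{sec_cut} and~\ref{sec_uniq}. Delaunay triangulations are treated in Sections~\ref{sec_piv} and~\ref{sec_fin} and in the appendix.

\section{Model}\label{sec_model}

\subsection{Basic notation}
Throughout $d\ge2$, $\La_r:=[-r,r]^d$ and $\La_r(x):=x+\La_r$. We write $\dist$ for the Euclidean distance. Points of $\bbZ^d$ are called \emph{sites}, and distances between sites are taken in the uniform norm. Sites at distance one are \emph{$*$--adjacent}. For $z\in\bbZ^d$ and $A\subset\bbZ^d$ we set
\[
Q_z:=\La_{1/2}(z),\qquad [A]:=\bigcup_{z\in A}Q_z,\qquad A^{+j}:=(A+\La_j)\cap\bbZ^d,
\]
and $z^{+j}:=\{z\}^{+j}$. We denote by $w(A)$ the largest cardinality of a projection of $A$ on a coordinate hyperplane. Positive constants $c,C$ may vary between occurrences.

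A subset of $\bbR^d$ is \emph{polyhedral} if it is a locally finite union of relatively open convex polytopes. By a \emph{component} we mean a path component. We write ``$S\lr T$ in $\cW$'' if a continuous path in $\cW$ joins a point of $S$ to a point of $T$, and ``$S\lr\infty$ in $\cW$'' if $S$ meets an unbounded component of $\cW$.

A \emph{Bernoulli set} $\g\subset\bbZ^d$ of density $\e$ contains each site independently with probability $\e$. Its sites are called \emph{active}, and we write $\cZ_\e:=[\g]$. The sets $\cZ_\e,\cZ'_\e,\dots$ are independent of each other and of everything else. All probabilities are denoted by $\bbP$.

\subsection{Percolation on the Delaunay triangulation}
Let $\xi$ be a simple point process on $\bbR^d$.

\smallskip
\noindent{\bf Main Assumptions}:
\begin{itemize}
\item[(A1)] \emph{$\xi$ is stationary, has positive intensity and has finite range of dependence: for some $L_0$, its restrictions to any two Borel sets at distance at least $L_0$ are independent.}
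\item[(A2)] \emph{$\bbE[e^{t\xi(Q_0)}]<\infty$ for all $t>0$.}
\end{itemize}
By \cite[Lemma~2.5 and Proposition~4.6]{FT}, the Voronoi cells of $\xi$ are a.s.\ convex polytopes, and
\begin{equation}\label{void}
\bbP\big(\xi(\La_r)=0\big)\le e^{-cr^d}\qquad\text{for $r$ large}.
\end{equation}
The Delaunay triangulation joins two points of $\xi$ when their cells have a common $(d-1)$--dimensional face. We identify a vertex with its cell.

Fix $p\in(0,1]$. Given $\xi$, independently declare each point of $\xi$ open with probability $q$, and each pair of points open with probability $p$. \emph{Clusters} are the connected components of the graph formed by the open vertices and the open Delaunay edges between them. We set
\[
q_c(p):=\inf\{q\in(0,1]:\text{ an infinite cluster exists a.s.}\},\qquad\inf\emptyset:=1 .
\]
By (A1) the model is ergodic, so the above event has probability $0$ or $1$.

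Let $\cO_q$ be the set of $u\in\bbR^d$ such that the points of $\xi$ nearest to $u$ are either one open point, or two open points forming an open pair. This is an open polyhedral set, whose components correspond to the clusters.

The Burton--Keane argument \cite{BK} shows that there is a.s.\ at most one infinite cluster. It applies because the states are independent given $\xi$, and because the mean number of cells meeting $\partial\La_r$ is $O(r^{d-1})$ by (A2) and \eqref{void}.

\section{Main results: the supercritical phase}\label{sec_results}

\begin{Theorem}\label{teo_DT}
Assume (A1) and (A2). Let $p\in(0,1]$ and $q\in(q_c(p),1]$. Then there are $M,c>0$ such that:
\begin{itemize}
\item[(i)] a.s.\ there is an infinite open path with all its vertices in $\bbR^2\times[-M,M]^{d-2}$;
\item[(ii)] $\bbP(\La_r\nlr\infty\text{ in }\cO_q)\le e^{-cr^{d-1}}$ for $r$ large;
\item[(iii)] $\bbP(0\lr\partial\La_r\text{ and }0\nlr\infty\text{ in }\cO_q)\le e^{-cr}$ for $r$ large.
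\end{itemize}
\end{Theorem}

The condition $q>q_c(p)$ holds at every point in the interior, relative to $(0,1]^2$, of the set of pairs $(q,p)$ at which percolation occurs. The theorem rests on a result that involves no point process.

\begin{Definition}[Finitely dependent set, thick set]
A random polyhedral set $\cV\subset\bbR^d$ is \emph{finitely dependent} if its law is invariant under translations by $\bbZ^d$ and, for some $L$, the sets $\cV\cap[A]$ and $\cV\cap[B]$ are independent whenever $A,B\subset\bbZ^d$ have distance at least $L$.

Let $\cut(S)$ be the least cardinality of a set $Z\subset\bbZ^d$ such that $S\nlr\infty$ in $\cV\setminus[Z]$. We call $\cV$ \emph{thick} if $\bbE[\cut(\La_m)]\to\infty$ as $m\to\infty$.
\end{Definition}

A finitely dependent set is thick as soon as $\cV\setminus\cZ_\e$ a.s.\ has an unbounded component for some $\e>0$. Indeed, in that case
\begin{equation}\label{thick}
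\bbE\big[\e^{\cut(\La_m)}\big]\le\bbP(\La_m\nlr\infty\text{ in }\cV\setminus\cZ_\e)\longrightarrow0 .
\end{equation}

\begin{Theorem}\label{teo_gen}
Let $\cV$ be finitely dependent and thick, and let $\e>0$.
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all finite $S\subset\bbZ^d$,
\[\bbP\big([S]\nlr\infty\text{ in }\cV\cup\cZ_\e\big)\le e^{-c\,w(S)}.\]
\item[(ii)] With probability tending to $1$ as $n\to\infty$, a single component of $(\cV\cup\cZ_\e\cup\cZ'_\e)\cap\La_{4n}$ meets all the cubes $Q_z$, $z\in\La_{2n}$, such that $Q_z\lr\partial\La_{4n}$ in $\cV\cup\cZ_\e$.
\item[(iii)] For some $M$, the set $(\cV\cup\cZ_\e)\cap(\bbR^2\times[-M,M]^{d-2})$ a.s.\ has an unbounded component.
\end{itemize}
\end{Theorem}

\begin{Remark}
The pure bond model of \cite[Theorem~6.4]{FT} is the case $q=1$. Theorem~\ref{teo_DT} covers it whenever $q_c(p)<1$, that is, whenever percolation survives some dilution of the vertices. We do not prove that this is so for every $p$ above the bond threshold. The obstacle is that, for $d\ge3$, the number of Delaunay edges can be quadratic in the number of vertices. For this reason Lemma~\ref{lem_surgery} closes vertices rather than edges.
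\end{Remark}

\section{Intermezzo: non-degeneracy of the effective matrix}\label{sec_D}

Given $\xi$, consider on the Delaunay edges the conductances $c_{x,y}:=\zeta_x\zeta_y\kappa_{x,y}$. The $\zeta_x$ are Bernoulli variables of parameter $q$, the $\kappa_{x,y}\geq0$ have a common law with finite mean, and all these variables are independent. Put $p:=\bbP(\kappa_{x,y}>0)$ and assume $p>0$.

Let $\omega$ denote the whole environment, $\theta_x$ the translations and ${\rm E}_0$ the Palm expectation. The effective homogenized matrix $D$ is defined by
\begin{equation}\label{def_D}
a\cdot Da=\inf_{f\text{ bounded}}\ \frac12\,{\rm E}_0\Big[\sum_{x\sim0}c_{0,x}\big(a\cdot x-f(\theta_x\omega)+f(\omega)\big)^2\Big],
\end{equation}
see \cite[Definition~5.1]{FT}. By \cite[Corollary~4.10]{FT}, ${\rm E}_0[\sum_{x\sim0}c_{0,x}|x|^2]<\infty$.

\begin{Corollary}\label{cor_D}
Assume (A1) and (A2). If $q>q_c(p)$, then $D$ is positive definite. If $q<q_c(p)$, then $D=0$.
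\end{Corollary}

Thus macroscopic transport sets in exactly at the percolation threshold, and in all directions at once.

\section{Some examples}\label{sec_ex}

The examples with finite range of dependence in \cite[Section~7]{FT} are the Poisson, Mat\'ern cluster and Mat\'ern hardcore processes. They all satisfy (A2), since $\xi(Q_0)$ is bounded by a Poisson variable or by a Poisson sum of Poisson variables. Their images under invertible linear maps give anisotropic examples. For the Poisson process with $p=1$ and $d\geq3$, Theorem~\ref{teo_DT} is due to \cite{DS}.

Theorem~\ref{teo_gen} also applies directly to lattice models. Let $(J_e)$ be any stationary, finitely dependent field on the edges of $\bbZ^d$, bounded away from $0$ and $\infty$. Given $J$, open each edge $e$ independently with probability $1-e^{-\beta J_e}$. Let $\beta_c<\beta_1<\beta$, and let $\cV$ be the union of the edges open at $\beta_1$. Lowering $\beta_1$ slightly closes each edge with probability bounded below, so $\cV$ is thick as in \eqref{thick}. Raising $\beta_1$ to $\beta$ opens all the edges near a Bernoulli set of small density. Hence there is percolation in a slab for every $\beta>\beta_c$.

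\section{Cutsets and sprinkling: proof of Theorem \ref{teo_gen}--(i)}\label{sec_cut}

After contracting space by a large odd integer, which preserves thickness, we may assume that
\begin{equation}\label{range}
\cV\cap[A]\text{ and }\cV\cap[B]\text{ are independent if $A,B$ have distance at least }2 .
\end{equation}
The contracted set $\cZ_\e$ stochastically dominates $[(\g\cup\g')^{+3}]$, where $\g,\g'$ are independent Bernoulli sets of some density $\eta>0$. To see this, give each large box its own independent variable for each small cube that it meets, and activate the box when all these variables equal $1$.

It is therefore enough to prove that, with probability at least $1-e^{-cw(S)}$, some cube $Q_z$ with $z\in S$ is \emph{contained} in an unbounded component of
\[
\hat\cV:=\cV\cup[(\g\cup\g')^{+3}] .
\]

\subsection{From cutsets to connections}
For a finite set $F\subset\bbZ^d$ let
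\[
\cV_F:=(\cV\cap[F])\cup[(\g\cap F)^{+1}] .
\]
The boxes here have radius $1$, while those of $\hat\cV$ have radius $3$. For $B,T\subset F$, let $\cut_F(B,T)$ be the least cardinality of a set $Z\subset\bbZ^d$ such that every path in $\cV\cap[F]$ from $[B]$ to $[T]$ meets $[Z]$.

\begin{Lemma}\label{lem_cut}
For $B,T\subset F$,
\[\bbP\big([B]\nlr\g\cap T\text{ in }\cV_F\big)\le\exp\big(-\eta\,\bbE[\cut_F(B,T)]\big).\]
\end{Lemma}

\begin{proof}
Let $\cX$ be the union of the components of $\cV_F$ that meet $\g\cap T$, and let $X:=\{z:Q_z\cap\cX\ne\emptyset\}$. The event in the statement is $\{X\cap B=\emptyset\}$. We call $g(\eta)$ its probability.

Fix $X_0\subset\bbZ^d$ disjoint from $B$. A path cannot leave $[X_0]$ without first touching a cube $Q_z$ with $z\notin X_0$. Hence the event $\{X=X_0\}$ is determined by $\g$ and $\cV\cap[X_0]$.

Put $T^*:=T\cup(F\cap X_0^{+1})$. Let $Z$ be the set of $z\in T^*$ such that $Q_z$ meets $[B]$, or $Q_z\lr[B]$ in $\cV\cap[F\setminus T^*]$. This set has three properties.
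\begin{itemize}
\item $|Z|\ge\cut_F(B,T)$ in \emph{every} configuration, as one sees by stopping a path from $[B]$ to $[T]$ at its first visit to $[T^*]$.
\item $Z$ is a function of $\cV\cap[F\setminus T^*]$, so it is independent of $\{X=X_0\}$ by \eqref{range}.
\item On $\{X=X_0\}$, activating any $z\in Z$ joins $[B]$ to $\g\cap T$. Indeed, $[z^{+1}]$ is then joined to $[B]$, and either $z\in T$ or $[z^{+1}]$ contains a cube that meets $\cX$.
\end{itemize}
Summing over $X_0$, Russo's formula gives $-g'(\eta)\ge g(\eta)\,\bbE[\cut_F(B,T)]$. The last expectation does not depend on $\eta$, and the lemma follows by integration.
\end{proof}

\subsection{The exploration}
Fix $m$ so large that $\mu:=\bbE[\cut(\La_m)]$ satisfies $e^{-\eta\mu/2}\le1/8$. Take a large box containing $S$, and let $O$ be the set of sites outside it. Choose at least $w(S)/(2m+1)^{d-1}$ parallel lattice lines that meet $S$ and have mutual distance at least $2m+1$. We perform one step for each line.

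The \emph{explored sites} are organized in \emph{classes}. Initially the classes are $S$ and $O$, and we stop if these two are merged. At the beginning of a step we use the following notation:
\begin{itemize}
\item $X$ is the class containing $S$, and $Y$ is the union of all the other classes;
\item $F$ is the finite set of sites at distance at least $3$ from $X\cup Y$;
\item $T_X$ and $T_Y$ are the sets of sites of $F$ at distance exactly $3$ from $X$ and from $Y$, respectively.
\end{itemize}

\emph{Choice of a seed.} A box $B=z^{+m}$ is of \emph{type $X$} if it is within distance $2$ of $X$, or if $B\subset F$ and $\bbE[\cut_F(B,T_X)]\ge\mu/2$. In this expectation the sets are regarded as deterministic. Type $Y$ is defined in the same way.

If $B\subset F$, a path from $[B]$ must meet $[T_X\cup T_Y]$ before leaving $[F]$. Hence
\[
\cut([B])\le\cut_F(B,T_X)+\cut_F(B,T_Y),
\]
and every box has at least one type. Move $z$ along the current line from $S$ to $O$. The first box is of type $X$ and the last one is of type $Y$. So some box of type $X$ is immediately followed by a box of type $Y$. The union $\Sigma$ of the first two such boxes is the \emph{seed}. Seeds on different lines are disjoint.

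\emph{Use of the seed.} If $\Sigma\not\subset\g'$, the step ends. Otherwise let $\cK$ be the union of $[\Sigma]$ and the components of $\cV_F$ that meet it. This is a path connected subset of $\hat\cV$. We create the new class $K:=\{z:Q_z\cap\cK\neq\emptyset\}$ and merge it with each old class $X'$ such that
\begin{itemize}
\item $\Sigma$ is within distance $2$ of $X'$, or
\item $\cK$ contains a point of $\g\cap F$ at distance $3$ from $X'$.
\end{itemize}
In both cases some box $[z^{+3}]\subset\hat\cV$ meets $\cK$ and contains a whole cube of $X'$. Each explored cube belongs to $S$ or $O$, or meets one of the earlier sets $\cK$ of its class. Therefore, if $S$ and $O$ are merged, some cube of $S$ is contained in a component of $\hat\cV$ that reaches $[O]$.

\emph{The drift.} As in Lemma~\ref{lem_cut}, the event that a step produces a given set $K$ and given mergers is determined by $\g'\cap\Sigma$, $\cV\cap[K]$ and $\g\cap K^{+2}$. By \eqref{range}, conditionally on the outcomes of the previous steps, $\cV\cap[F]$, $\g\cap F$ and $\g'\cap\Sigma$ thus have their original joint law.

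The event $\Sigma\subset\g'$ has probability at least $\rho:=\eta^{(2m+2)^d}$. Given this event, Lemma~\ref{lem_cut} shows that $K$ is merged both with $X$ and with a class in $Y$ with probability at least $3/4$. In that case the number $\nu$ of classes decreases by at least one. Otherwise it increases by at most one.

Let $V:=2^\nu$ as long as we have not stopped, and $V:=0$ afterwards. Since $\frac34\cdot\frac12+\frac14\cdot2=\frac78$, each step multiplies $\bbE[V]$ by at most $1-\rho/8$. Initially $V=4$, and $V\ge4$ until we stop. Hence we fail to stop with probability at most
\[
(1-\rho/8)^{w(S)/(2m+1)^{d-1}} .
\]
Letting the box increase to $\bbZ^d$ concludes the proof.\qed

\section{Local uniqueness: proof of Theorem \ref{teo_gen}--(ii),(iii)}\label{sec_uniq}

We shall use two known facts.

\smallskip
\noindent(F1) Let $U\subset\bbZ^d$ be finite and $*$--connected. Let $\partial U$ be the set of sites that are $*$--adjacent to $U$ and joined to infinity by a nearest-neighbor path avoiding $U$. Then $\partial U$ is connected in $\bbZ^d$ (see \cite[Lemma~2.23]{Ke} and \cite{Ti}). Note that $[\partial U]$ separates $[U]$ from infinity.

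Suppose that the sites are labelled good or bad. We write $\bar U$ for the union of $U$ and the bad $*$--clusters that meet $U^{+1}$. If $\bar U$ is finite, all the sites of $\partial\bar U$ are good.

\smallskip
\noindent(F2) A site percolation with given range of dependence, and with marginals close enough to $1$, dominates a Bernoulli percolation with parameter as close to $1$ as we wish \cite{LSS}.

\subsection{Proof of (ii)}
Let $\cW:=\cV\cup\cZ_\e$, $s:=\lceil\sqrt{\log n}\,\rceil$ and $l:=\lceil\log n\rceil$. Partition $\bbZ^d$ into cubic \emph{blocks} of side $s$. Call a block $B$ bad if $[B]\nlr\infty$ in $\cW$.

Suppose that a bad $*$--cluster of blocks meets $\La_{4n}$ and has diameter at least $l$, in block units. Then there are $l$ bad blocks, all within distance $l$ of some block meeting $\La_{4n}$, with distinct values of one coordinate. Their union $S$ has $w(S)\ge sl$. By (i), the probability of this is at most
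\[
Cn^d(2l+1)^{dl}e^{-csl}\longrightarrow0 .
\]
From now on we fix a realization of $\cW$ with no such cluster.

Let $J:=\lceil d\log_2(9n)\rceil$ and $\La^j:=\La_{3n-jn/J}$ for $0\le j\le J$. Apply (F1) to concentric boxes of blocks. For $n$ large, each annulus $\La^j\setminus\La^{j+1}$ then contains $\sqrt n$ disjoint connected sets of good blocks, each separating $\La^{j+1}$ from $\partial\La_{4n}$. We call them \emph{layers}.

For each $z\in\La_{3n+1}$ with $Q_z\lr\partial\La_{4n}$ in $\cW$, choose a path in $\cW\cap\La_{4n}$ that realizes this connection. Let $\cW_j$ be the union of these paths and of the cubes of $\cZ'_\e$ contained in $\La^0\setminus\La^j$. Let $\nu_j$ be the number of components of $\cW_j$ that meet $\La^j$, so that $\nu_0\le(9n)^d$. We claim that, given $\cW_j$,
\begin{equation}\label{halving}
\nu_{j+1}\le\max\{1,\nu_j/2\}\quad\text{with probability at least }1-(9n)^de^{-n^{1/3}} .
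\end{equation}

Call a component of $\cW_j$ \emph{deep} if it meets $\La^{j+1}$. Every component counted by $\nu_{j+1}$ contains a deep one, so we may suppose that there are at least two deep components. Fix one of them, $\mathcal C$. Each layer is met by $\mathcal C$ and by another component, and each of its blocks is met by $\cW_j$. Hence the layer contains two equal or adjacent blocks, one met by $\mathcal C$ and the other met by a different component, which is counted by $\nu_j$.

The cubes of $\cZ'_\e$ in these two blocks join the two components with probability at least $\e^{Cs}=n^{-o(1)}$, independently for different layers. Thus, with the probability stated in \eqref{halving}, every deep component is joined to another component counted by $\nu_j$. This proves \eqref{halving}. Consequently $\nu_J\le1$ with probability tending to $1$, which is (ii).\qed

\subsection{Proof of (iii)}
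By thickness and ergodicity, $\cV$ a.s.\ has an unbounded component, and this component a.s.\ meets a cube of $\cZ_\e$. Call $x\in\bbZ^d$ good if the event in (ii) holds around $nx$, and some cube of $\cZ_\e$ centered in $\La_n(nx)$ is joined in $\cW$ to $\partial\La_{5n}(nx)$. This has probability tending to $1$, and the range of dependence stays bounded.

For adjacent good sites, the two components given by (ii) contain a common cube of $\cZ_\e$. By (F2), the good sites of $\bbZ^2\times\{0\}^{d-2}$ percolate for $n$ large. This proves (iii) with $2\e$ in place of $\e$, and $\e$ was arbitrary.\qed

\section{Pivotal boxes: technical lemmas}\label{sec_piv}

We return to $\cO_q$, with $p$ fixed. To apply Theorem~\ref{teo_gen} we must remove the large voids of $\xi$ and add sprinkled cubes. We show that both changes are compensated by a small increase of $q$.

Let $m,n$ be positive integers and $R:=\La_n$. Let $S\subset R$ be a translate of $\La_m$. Let $T\subset R$ be another such translate, or the closure of $R\setminus\La_{n-1}$. We assume that $S$ and $T$ are at uniform distance at least $m$. We write $\cW\in\cA$ if $S\lr T$ in $\cW\cap R$. Below, $\delta_m$ denotes quantities that tend to $0$ as $m\to\infty$, uniformly in $R,S,T$. We set
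\[
\cY_N:=[\{z:\dist(z,\xi)\ge N\}].
\]

\begin{Proposition}\label{prop_comp}
Let $0<q_0<q_1<q_2<1$. There are $\e>0$ and $N$ such that
\begin{align}
\bbP(\cO_{q_1}\cup\cZ_{5\e}\in\cA)&\le\bbP(\cO_{q_2}\in\cA)+\delta_m,\label{comp1}\\
\bbP(\cO_{q_0}\in\cA)&\le\bbP\Big(\big(\cO_{q_1}\setminus(\cY_N\cup\cZ'_{1/N})\big)\cup\cZ_{2\e}\in\cA\Big)+\delta_m .\label{comp2}
\end{align}
\end{Proposition}

We interpolate through sets of the form
\[
\cW=(\cO_q\setminus\cY)\cup\cZ_\eta,\qquad q\in[q_0,q_2],\quad\eta\le1/2 .
\]
Here $\cY$ is a union of unit cubes. Given $\xi$, each $Q_z$ is included independently, with a probability depending only on $\dist(z,\xi)$. We consider two cases:
\begin{itemize}
\item[(C1)] $\eta\ge\eta_0$ for a fixed $\eta_0>0$, on which constants may depend;
\item[(C2)] $\cY=\emptyset$.
\end{itemize}
Let $b$ be the mean number of cells whose state is pivotal for $\{\cW\in\cA\}$. Let $h$ be the mean number of sites whose activity in $\cZ_\eta$ is pivotal. A box $\La$ is called \emph{pivotal} if $\cW\cup\La\in\cA$ and $\cW\setminus\La\notin\cA$. A box containing a pivotal box is pivotal.

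\begin{Definition}[Shield event $\cS_k$]
Given $\beta>0$ and an integer $k$, let $H_k:=\{u:4k-1<|u|_\infty<4k+1\}$. The event $\cS_k$ holds if
\begin{itemize}
\item[(S1)] $\dist(u,\xi)\le k/4$ whenever $2k\le|u|_\infty\le6k$;
\item[(S2)] at most $\beta k^d$ cells meet $H_k$.
\end{itemize}
The same event centered at $z$ is denoted by $\cS_k(z)$.
\end{Definition}

The event $\cS_k$ is determined by $\xi\cap(\La_{7k}\setminus\La_k)$. Under (S1), the cells of the points in $\La_k$ do not reach $\partial\La_{2k}$. These points then have no effect on $\cW\setminus\La_{4k}$. Hence, for $k$ a large multiple of $8$,
\begin{equation}\label{indep}
\cS_k\cap\{\La_{4k}\text{ is pivotal}\}\quad\text{is independent of}\quad\cS_{k/8}.
\end{equation}
The next lemma is proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem_shield}
There is $c_0>0$ such that, for every $\beta>0$, we have $\bbP(\cS_k^c)\le e^{-c_0k^d}$ for all large $k$.
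\end{Lemma}

\begin{Lemma}\label{lem_surgery}
If $\beta$ is small enough, then in both cases (C1) and (C2), for all $k\ge1$,
\[
\sum_{z\in R\cap\bbZ^d}\bbP\big(\cS_k(z),\ \La_{4k}(z)\text{ is pivotal}\big)\le Ce^{\frac{c_0}{2}(k/8)^d}\big(b+\eta h+\mathbf 1_{\{10k\ge m\}}\big).
\]
\end{Lemma}

\begin{proof}
Discard the sites $z$ such that $\La_{5k}(z)$ contains $S$, contains $T$, or meets both. They exist only if $10k\ge m$, and then there are at most $Ck^d$ of them. Fix any other $z$, and a realization of $\xi$ in $\cS_k(z)$.

Let $H$ be the intersection of $z+H_k$ with the interior of $R$. It is open, and it is connected because $R$ is a cube containing $z$. It stays connected after removing the Voronoi faces of codimension at least two. So the cells that meet $H$ have a spanning tree made of Delaunay edges whose faces meet $H$.

Let $\mathcal J$ be the following family of variables: the states of these cells, the states of the tree edges, and the activities in $\cZ_\eta$ of the at most $Ck^{d-1}$ sites whose cubes meet $H$. We condition on $\xi$, on $\cY$ and on all the variables outside $\mathcal J$.

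Take a configuration in which $\La_{4k}(z)$ is pivotal. Close the cells of $\mathcal J$, deactivate its sites, and open the tree edges. The new set is contained in the old one and misses $(z+H_k)\cap R$. A path from $S$ to $T$ would therefore lie entirely inside or entirely outside $\La_{4k}(z)$. The first is excluded by the choice of $z$, and the second by pivotality. So $\cA$ fails.

Now open the cells of $\mathcal J$ one at a time. Then activate, one at a time, all the sites of $\mathcal J$ in case (C1), and only the originally active ones in case (C2). The final set $\cW'$ contains the original one.

We claim that $\cW'\in\cA$. By pivotality and the choice of $z$, each of $S$ and $T$ meets $z+H_k$ or is joined to it in $\cW\cap R$. In case (C1) this proves the claim, since $\cW'$ contains the closure of $H$. In case (C2), the interiors of the cells of $\mathcal J$, intersected with $R$, lie in one component of $\cW'\cap R$. This component is dense in $H$. It contains all the points of $\cW'\cap R$ in $z+H_k$, because such a point lies in an open cell, in an open face or in an active cube. As $S$ and $T$ are the closures of their interiors, the claim follows again.

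Consequently, in one of the intermediate configurations, a cell or an active site of $\mathcal J$ is pivotal. Call this event $\mathcal B$, and put $c_1:=\min\{p,q_0,1-q_2\}$. In an intermediate configuration, the states of the cells and tree edges have probability at least $c_1^{2\beta k^d}$. Let $G$ be its set of active sites in $\mathcal J$.
\begin{itemize}
\item In case (C1), the probability that the active sites are exactly those of $G$ is at least $\eta_0^{Ck^{d-1}}$.
\item In case (C2), all the sites of $G$ were originally active. The probability of this is at most $2^{Ck^{d-1}}$ times the probability that the active sites are exactly those of $G$.
\end{itemize}
Summing over $G$ in the second case, we obtain for the conditional probabilities
\[
\bbP\big(\La_{4k}(z)\text{ is pivotal}\big)\le c_1^{-2\beta k^d}e^{Ck^{d-1}}\,\bbP(\mathcal B).
\]
By (S1), a given cell or site belongs to $\mathcal J$ for at most $Ck^d$ values of $z$. The mean number of active pivotal sites is $\eta h$. It remains to average, to sum over $z$ and to take $\beta$ small.
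\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_comp}]
For $N\ge0$ let
\[
a_N:=\sum_{z\in R\cap\bbZ^d}\bbP\big(Q_z\text{ is pivotal},\ \dist(z,\xi)\ge N\big).
\]
Fix $k_0$ large. We decompose according to the first $k\in\{k_0,8k_0,8^2k_0,\dots\}$ for which $\cS_k(z)$ holds. It exists a.s., and (S1) gives $\dist(z,\xi)\le3k$. If $k>k_0$, then $\cS_{k/8}(z)$ fails, which contributes a factor $e^{-c_0(k/8)^d}$ by \eqref{indep} and Lemma~\ref{lem_shield}. Lemma~\ref{lem_surgery} then gives
\begin{equation}\label{aN}
a_N\le C_N(b+\eta h)+\delta_m,\qquad C_0<\infty,\qquad\lim_{N\to\infty}C_N=0 .
\end{equation}
Below we apply Russo's formula given $\xi$, and then average over $\xi$.

For \eqref{comp1}, take $\cY=\emptyset$, $q=q_1+t(q_2-q_1)$ and $\eta=5\e(1-t)$, with $t\in[0,1]$. Since $h\le a_0<\infty$, \eqref{aN} gives $h\le2C_0b+2\delta_m$ for $\e$ small. Decreasing $\e$ if necessary,
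\[
\tfrac{d}{dt}\bbP(\cW\in\cA)=(q_2-q_1)b-5\e h\ge-\delta_m .
\]

For \eqref{comp2}, keep this $\e$ and take $q=q_0+t(q_1-q_0)$ and $\eta=\e(1+t)$. Include $Q_z$ in $\cY$ with probability $t$ if $\dist(z,\xi)\ge N$, and with probability $t/N$ otherwise. We are in case (C1), so by \eqref{aN}, for $N$ large,
\[
\tfrac{d}{dt}\bbP(\cW\in\cA)\ge(q_1-q_0)b+\e h-a_N-a_0/N\ge-2\delta_m .
\]
Integrating over $t$ proves both inequalities.
\end{proof}

\section{Proof of Theorem \ref{teo_DT} and Corollary \ref{cor_D}}\label{sec_fin}

\subsection{A finite-size criterion}
Choose $q_c(p)<q_0<q_1<q_2<q$, and take $\e$ and $N$ from Proposition~\ref{prop_comp}. The set
\[
\cV:=(\cO_{q_1}\setminus\cY_N)\cup\cZ_{3\e}
\]
is finitely dependent, because the points of $\xi$ beyond distance $N+2\sqrt d$ from $u$ do not affect whether $u\in\cV$.

We check that $\cV$ is thick. The set on the right of \eqref{comp2} is obtained from $\cV$ by removing $\cZ'_{1/N}$ from the first term and deactivating each site of $\cZ_{3\e}$ with probability $1/3$. For a finite $Z$, the resulting set misses $[Z]$ with conditional probability at least $\sigma^{|Z|}$, where $\sigma:=3^{-3^d}/N$. Apply \eqref{comp2} with $S=\La_m$ and $T$ the closure of $\La_n\setminus\La_{n-1}$, and let $n\to\infty$. We get
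\[
\bbE\big[\sigma^{\cut(\La_m)}\big]\le\bbP(\La_m\nlr\infty\text{ in }\cO_{q_0})+\delta_m\longrightarrow0 .
\]

We can therefore apply Theorem~\ref{teo_gen}--(i),(ii) to $\cV$. The union of $\cV$ and two further copies of $\cZ_\e$ is dominated by $\cO_{q_1}\cup\cZ_{5\e}$. By \eqref{comp1}, for each canonical basis vector $e_i$,
\begin{equation}\label{FS}
\lim_{m\to\infty}\liminf_{n\to\infty}\bbP\big(\La_m\lr\La_m(ne_i)\text{ in }\cO_{q_2}\cap\La_{4n}\big)=1 .
\end{equation}

\begin{Definition}[Good site]
A site $x\in\bbZ^d$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $\La_m(nx)\lr\La_m(nx+ne_i)$ in $\cO_{q_2}\cap\La_{4n}(nx)$ for $i=1,\dots,d$;
\item[(G2)] at most one component of $\cO_{q_2}\cap\La_{n/2}(nx)$ meets both $\La_m(nx)$ and $\partial\La_{n/2}(nx)$;
\item[(G3)] $\dist(u,\xi)\le n/4$ for all $u\in\La_{4n}(nx)$, and $\xi(\La_{5n}(nx))\le n^{d+1}$.
\end{itemize}
\end{Definition}

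This event is determined by the configuration in $\La_{5n}(nx)$. For fixed $m$, the probabilities of (G2) and (G3) tend to $1$ as $n\to\infty$. For (G2) this follows from the uniqueness of the infinite cluster, and for (G3) from \eqref{void} and Markov's inequality. By \eqref{FS} and (F2), we can fix $m$ and $n>2m$ so that the good sites dominate a Bernoulli percolation with parameter as close to $1$ as we need.

The probability of being good is continuous in $p$. So the same domination holds with $p$ replaced by some $p'<p$. From now on, goodness refers to the parameters $(q_2,p')$.

By (G2), the connections in (G1) along a path of good sites belong to one cluster. By (G3), they use only vertices in the boxes $\La_{5n}(nx)$ of this path.

\subsection{Proof of Theorem \ref{teo_DT}}
Items (i) and (ii) follow from the corresponding statements for Bernoulli site percolation with parameter close to $1$, which are given by the Peierls argument.

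For (iii), let $K:=\lfloor r/(4n)\rfloor$ and $B:=\La_K\cap\bbZ^d$. With the notation of (F1), put $U_1:=\bar B$ and $U_{j+1}:=\overline{U_j\cup\partial U_j}$. By a Peierls bound, the following hold outside an event of probability $e^{-cK}$:
\begin{itemize}
\item an infinite path of good sites starts in $B$;
\item every self-avoiding $*$--path of $K$ sites starting in $B^{+1}$ has more than $K/2$ good sites.
\end{itemize}
Each site of $U_j\cup\partial U_j$ is joined to $B$ by a $*$--path with at most $j$ good sites outside $B$. Hence $\partial U_j\subset\La_{2K}$ for $j\le K/2$. Each of these sets is good and connected, and it meets the infinite path. So $\La_m(nx)$ meets the infinite $(q_2,p')$--cluster for every $x\in\partial U_j$.

For even $j\le K/2$, let $\mathcal J_j$ be the family of cells that meet $n[\partial U_j]$, together with the edges between them. The sets $\partial U_j$ with $j$ even are at mutual distance at least $2$, so these families are disjoint by (G3).

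Condition on $\xi$ and on the $(q_2,p')$--configuration. The $(q,p)$--configuration is obtained by opening each vertex and edge independently, with probability at least some $\delta>0$. Explore the cluster of the cell containing the origin, testing a new cell only when an open edge leads to it from the part already found.

Consider the first time at which a cell of $\mathcal J_j$ is about to be tested. No sprinkling variable of $\mathcal J_j$ has been examined, and we now reveal all of them. The cell meets $\La_{n/2}(nx)$ for some $x\in\partial U_j$. The cells meeting this box form a connected graph with at most $n^{d+1}$ vertices, one of which is in the infinite cluster. Hence, with conditional probability at least $\delta^{2n^{d+1}}$, the sprinkling joins the origin to the infinite cluster.

If $0\lr\partial\La_r$, such a trial takes place for every even $j\le K/2$. If also $0\nlr\infty$, all the trials fail. This has probability at most $e^{-cK}$.\qed

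\subsection{Proof of Corollary \ref{cor_D}}
Let $q>q_c(p)$. Choose $\kappa_0>0$ with $\bbP(\kappa_{x,y}\ge\kappa_0)\ge p'$. We can then assume that the edges of the $(q_2,p')$--clusters have conductance at least $\kappa_0$.

Take $a\in\bbR^d$ with, say, $|a_1|=|a|_\infty=1$. Take a bounded $f$, and let $\mathcal E(f)$ be the quantity minimized in \eqref{def_D}. Set $u(x):=a\cdot x-f(\theta_x\omega)$ for $x\in\xi$. By Campbell's formula, the energy
\[
W_K:=\sum_{x\in\xi\cap\La_{5dKn}}\ \sum_{y\sim x}c_{x,y}\big(u(y)-u(x)\big)^2
\]
has mean $CK^d\mathcal E(f)$. Here and below the constants do not depend on $f$ or $K$.

For $K$ large, with probability at least $1/2$ the box $\{0,\dots,4dK\}\times\{0,\dots,K\}^{d-1}$ has $cK^{d-1}$ disjoint good crossings in the first direction. This follows from Menger's theorem and a Peierls bound in each two-dimensional section.

These crossings give self-avoiding open paths whose lengths $\ell_i$ satisfy $\sum_i\ell_i\le CK^d$, by (G3). Each edge lies on at most $C$ of these paths. When $K$ is large compared with $\|f\|_\infty$, the function $u$ changes by at least $K$ along each of them. Applying the Cauchy--Schwarz inequality twice,
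\[
W_K\ge c\kappa_0\sum_i\frac{K^2}{\ell_i}\ge c\,\frac{K^2K^{2(d-1)}}{K^d}=cK^d .
\]
Hence $\mathcal E(f)\ge c$, and $a\cdot Da>0$.

If $q<q_c(p)$, all clusters are finite. Let $g(\omega)$ be the barycenter of the cluster of the origin. Put $f_j:=-a\cdot g$ if the origin is open and its cluster has diameter at most $j$, and $f_j:=0$ otherwise. The summands in \eqref{def_D} vanish in the first case and equal $c_{0,x}(a\cdot x)^2$ in the second. By dominated convergence $\mathcal E(f_j)\to0$, so $D=0$.\qed

\appendix
\section{Proof of Lemma \ref{lem_shield}}\label{app}

By \eqref{void}, (S1) fails with probability at most $e^{-ck^d}$, with $c$ independent of $\beta$. Suppose that (S1) holds, and put $\rho:=\sqrt k$. Let $y$ be the nucleus of a cell that meets $H_k$. Then $y\in\La_{5k}$. Moreover, either $\dist(y,H_k)\le\rho$, or $y$ lies on the boundary of an open ball of radius $\rho$ containing no point of $\xi$.

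Nuclei of the first kind occupy at most $C\rho k^{d-1}$ unit cubes. Let $y\in Q_z$ be of the second kind, and let $v$ be the unit vector pointing from $y$ to the center of the ball. Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $e\cdot v\ge d^{-1/2}$. If $2d\le j<\rho/(4\sqrt d)$ and $u\in Q_{z+je}$, then
\[
|u-y|^2\le4j^2<\rho j/\sqrt d\le2\rho\,v\cdot(u-y).
\]
Thus $Q_{z+je}$ lies in the ball and contains no point of $\xi$. On a lattice line parallel to $e$, at most $2d$ out of any $\lfloor\rho/(4\sqrt d)\rfloor$ consecutive cubes can therefore contain such a nucleus with this direction $e$. So nuclei of the second kind occupy at most $Ck^d/\rho$ cubes.

If (S2) fails, some family of at most $Ck^{d-1/2}$ cubes centered in $\La_{5k}$ thus contains more than $\beta k^d$ points. There are at most $e^{(11k)^d}$ such families. Each of them splits into a bounded number of subfamilies of independent cubes. By H\"older's inequality and (A2), a given family contains more than $\beta k^d$ points with probability at most
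\[
\exp\big(-t\beta k^d+C_t\,k^{d-1/2}\big)\qquad\text{for every }t>0 .
\]
Taking $t=(11^d+2)/\beta$, the total probability is at most $e^{-k^d}$ for $k$ large.\qed

\end{document}
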